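\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\TL}{TL}

\begin{document}

\title[Higher Temperley--Lieb algebras of type affine $C$]{Diagram calculus for the higher Temperley--Lieb algebras of type affine $C$}
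\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst found a basis of admissible diagrams for a diagram algebra that realizes the Temperley--Lieb algebra of type affine $C$. This algebra is the quotient of the Hecke algebra by the symmetrizers of the irreducible parabolic subgroups of rank two. We prove a basis theorem for the quotient by the symmetrizers of any family of irreducible finite parabolic subgroups, subject to identifying the subgroups of type $A$ that are conjugate. These quotients are diagram algebras with two walls, depending on three ranks $(N,a,b)$, and Ernst's algebra is the case $(2,1,1)$. The basis is described by three forbidden configurations of strands. It is valid for all ranks, for three independent parameters, and over every commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The Temperley--Lieb algebra of type $A$ is both an algebra of planar diagrams and a quotient of a Hecke algebra. Graham~\cite{Graham} defined such a quotient $\TL(\Gamma)$ for every Coxeter graph $\Gamma$, and showed that it has a basis indexed by the fully commutative elements studied by Stembridge~\cite{Stembridge}. In type $\C_n$, Ernst~\cite{ErnstI} introduced an algebra $\D_n$ of decorated diagrams, and his main theorem is that the admissible diagrams form a basis for it. He later proved that $\D_n\cong\TL(\C_n)$, with the admissible diagrams corresponding to the monomial basis~\cite{ErnstII}. A second proof appears in~\cite{BCF}. The other classical affine types are treated in~\cite{FanGreen,BFS}, and smaller quotients in type $\C_n$ in~\cite{GierNichols,AGP}.

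The algebra $\TL(\C_n)$ is obtained by killing the symmetrizers of the parabolic subgroups of types $A_2$ and $B_2$. Our aim is to remove the restriction to rank two. For $\lambda=(N,a,b)$, we kill the symmetrizers of type $A_N$, the one of type $B_{a+1}$ at the left end of the Coxeter graph, and the one of type $B_{b+1}$ at the right end. Any of $N,a,b$ may be $\infty$, in which case the corresponding relation is omitted. The result is an algebra $\D_n^\lambda$ of diagrams whose strands may cross one another and bounce off two walls. Every ideal generated by symmetrizers of irreducible finite parabolic subgroups occurs in this way.

In Sections~\ref{sec:diagrams} and~\ref{sec:admissible}, we define $\D_n^\lambda$ and its admissible diagrams. Roughly, a diagram is admissible if it has no $N+1$ mutually crossing strands, no $a+1$ nested bounces off the left wall, and no $b+1$ nested bounces off the right wall. The main result, Theorem~\ref{thm:main}, says that \emph{the admissible diagrams form a basis for $\D_n^\lambda$, for all $n$ and $\lambda$, over any commutative ring and for arbitrary invertible values of the three parameters}. Under the isomorphism of~\cite{ErnstII}, the main theorem of~\cite{ErnstI} is the case $\lambda=(2,1,1)$ with equal parameters (Remark~\ref{rem:Ernst}). We deduce that a single basis of the Hecke algebra is compatible with all of these ideals, and we obtain bases for higher quotients in types $\widetilde B$ and $\widetilde D$. In Section~\ref{sec:closing}, we show that freeness can fail for reducible parabolic subgroups and for other Coxeter graphs.

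Bases of this kind are known for the higher quotients in type $A$; see~\cite{BaikRains} for the symmetric group, and Shi's work on cells~\cite{Shi} for the affine case. In finite type $B$, Poulain d'Andecy and Zaimi~\cite{PZ} define related, but different, $\mathfrak{gl}_N$ quotients and ask for bases indexed by pattern avoiding signed permutations. We know of no earlier result of this kind in type $\C_n$ for general $\lambda$.

The difficulty is linear independence, for which we combine two methods. The first constructs functionals by removing a layer of noncrossing strands, in the spirit of~\cite{BaikRains}. It works when there are few strands; the threshold was suggested by Gallai's theorem on critical graphs with few vertices~\cite{Gallai}. The second resolves overlaps between relations, as in Bergman's Diamond Lemma~\cite{Bergman}. It works when two relations share at most two strands. Together they cover every case.

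\section{Preliminaries}

\subsection{Coxeter groups}

For $n\geq2$, let $W_n$ be the Coxeter group of type $\C_n$, with generators $s_0,\dots,s_n$. The order of $s_is_j$ is $2$ if $|i-j|>1$, is $4$ if $\{i,j\}$ is $\{0,1\}$ or $\{n-1,n\}$, and is $3$ for the other adjacent pairs. (Our $s_i$ is the $s_{i+1}$ of~\cite{ErnstI}.) We let $W_1$ be the infinite dihedral group and $W_0$ the trivial group. We write $\ell$ for the length, $\leq$ for the Bruhat order, and $w_J$ for the longest element of a finite parabolic subgroup $W_J$. We will use the lifting property~\cite[Proposition~2.2.7]{BB} and its left-handed version:
\begin{equation}\label{eq:lift}
\text{if $ws_i<w$ and $y\leq w$, then $ys_i\leq w$.}
\end{equation}

For $\lambda=(N,a,b)\in\{0,1,2,\dots,\infty\}^3$, let $\J_\lambda$ consist of the sets
\[
\{s_{i+1},\dots,s_{i+N}\}\ \ (0\leq i<n-N),\qquad
\{s_0,\dots,s_a\}\ \ (\text{if }a<n),\qquad
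\{s_{n-b},\dots,s_n\}\ \ (\text{if }b<n).
\]
We say that these are of the \emph{middle}, \emph{left} and \emph{right} kind, respectively.

\subsection{Hecke algebras}\label{subsec:Hecke}

Let $R=\Z[q^{\pm1},q_L^{\pm1},q_R^{\pm1}]$. Put $q_0=q_L$, $q_n=q_R$, and $q_i=q$ otherwise. The Hecke algebra $\H_n$ is generated over $R$ by $T_0,\dots,T_n$, subject to the braid relations and $(T_i-q_i)(T_i+q_i^{-1})=0$. It has the standard basis $\{T_w\}$, and $\H_0=R$. Let $q_w$ be the product of the $q_i$ along a reduced expression for $w$. The \emph{symmetrizer} of $W_J$ is
\[
E_J=q_{w_J}^{-1}\sum_{y\in W_J}q_yT_y .
\]
It satisfies $T_iE_J=E_JT_i=q_iE_J$ for $s_i\in J$, and it is a multiple of $E_{J'}$ for $J'\subseteq J$. Let $I_\lambda$ be the two-sided ideal generated by the $E_J$ with $J\in\J_\lambda$. The symmetrizers of the middle kind are conjugate by units, so any one of them may be used in place of all.

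We also need the Bernstein presentation (see~\cite{Lusztig,DR}). The elements
\[
Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}\qquad(1\leq i\leq n)
\]
commute. For $1\leq k\leq n$, the $Y_i^{\pm1}$ and the $T_j$ with $j\neq0,k$ generate a subalgebra $\H^A_k\otimes\H_{n-k}$, where $\H^A_k$ is the affine Hecke algebra of $GL_k$. As a right module over this subalgebra, $\H_n$ is free of finite rank. When all parameters are $1$, the subalgebra becomes the group algebra of $W^A_k\times W_{n-k}$, where $W^A_k=\Z\wr S_k$. In the same way, $\H_n^A$ is free over $\H^A_k\otimes\H^A_{n-k}$.

For $k=1$, the copy of $\H_{n-1}$ is generated by $T_1T_0T_1^{-1},T_2,\dots,T_n$. Its symmetrizer of the left kind is the conjugate of that of $\H_n$ by $T_1\cdots T_{a+1}$. Hence the ideal $I_\lambda$ of $\H_{n-1}$ lies in the ideal $I_\lambda$ of $\H_n$.

\section{Diagram algebras}\label{sec:diagrams}

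\subsection{Simple diagrams and relations}

Consider a box with $n$ nodes on its north face and $n$ nodes on its south face. We call its two sides the \emph{walls}. For $0<i<n$, the \emph{simple diagram} $d_i$ has vertical strands, except that strands $i$ and $i+1$ cross at a vertex. In $d_0$ the first strand bounces off the left wall at a point marked $\bullet$, and in $d_n$ the last strand bounces off the right wall at a point marked $\circ$. A \emph{diagram} is a stack of simple diagrams, where distant vertices may slide past each other. Thus $d_id_j=d_jd_i$ for $|i-j|>1$. The product $d'd$ is formed by placing $d'$ above $d$.

\begin{definition}
The algebra $\D_n^\lambda$ is the $R$-span of the diagrams modulo the following local relations.
\begin{enumerate}[label=\rm(D\arabic*)]
\item $d_i^2=(q_i+q_i^{-1})d_i$.
\item $d_id_jd_i-d_i=d_jd_id_j-d_j$ if $s_is_j$ has order $3$.
\item $d_id_jd_id_j-\zeta d_id_j=d_jd_id_jd_i-\zeta d_jd_i$ if $s_is_j$ has order $4$, where $\zeta=q_iq_j^{-1}+q_jq_i^{-1}$.
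\item $E_J=0$ for $J\in\J_\lambda$, where $T_i$ stands for $d_i-q_i^{-1}$.
\end{enumerate}
\end{definition}

Relations (D1)--(D3) are the Hecke relations written in the generators $d_i$, so $\D_n^\lambda=\H_n/I_\lambda$. The common value of the two sides of (D2), or of (D3), is $E_{\{s_i,s_j\}}$.

\subsection{Unfolded diagrams}\label{subsec:unfold}

Place the walls at $0$ and $1$. Let $G$ be the group generated by the reflections $r_c\colon u\mapsto 2c-u$ with $c\in\Z$. Place the south nodes at $u_1<\dots<u_n$ and the north nodes at $v_1<\dots<v_n$ in $(0,1)$, where these numbers and $1$ are linearly independent over $\mathbb Q$. Repeated reflection in the walls \emph{unfolds} a diagram. Following its curves gives a $G$-equivariant bijection from $G\{u_i\}$ to $G\{v_i\}$. After identifying $u_i$ with $v_i$, these bijections form the group $W_n=G\wr S_n$, and $d_i$ gives $s_i$.

An \emph{edge} of $w\in W_n$ is a pair $e=(u,v)$ with $v=w(u)$. A \emph{strand} is a $G$-orbit of edges. We write
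\[
(u,v)\succ(u',v')\quad\text{if } u<u' \text{ and } v>v',
\]
and say that these two edges \emph{cross}. This is a partial order, preserved by translations and reversed by reflections. The following facts are standard~\cite[\S8.4]{BB}.
\begin{itemize}
\item The length of $w$ is the number of $G$-orbits of crossing pairs. A product is reduced if and only if no pair of edges crosses twice in it.
\item The right (left) descents of $w$ correspond to the orbits of crossing pairs with adjacent south (north) endpoints.
\item The Bruhat order is generated by \emph{uncrossing}, that is, by replacing a crossing pair $(u,v),(u',v')$ with $(u,v'),(u',v)$ equivariantly.
\end{itemize}
A diagram is \emph{taut} if it comes from a reduced expression. For each $w$, we choose any taut diagram $d_w$ that gives $w$. Then $d_w\in T_w+\sum_{y<w}RT_y$.

Give the edge $e=(u,v)$ the coordinates $t(e)=v-u$ and $\mu(e)=(u+v)/2$. Translations preserve $t$ and reflections negate it. We call $|t(e)|$ the \emph{speed} of the strand of $e$. The speeds are distinct and nonzero, and $e\succ e'$ implies $t(e)>t(e')$. Two edges cross if and only if $|\mu(e)-\mu(e')|<\frac12|t(e)-t(e')|$. Call a real function $f$ \emph{shallow} if it has a Lipschitz constant less than $\frac12$, and say that $e$ \emph{lies on} $f$ if $\mu(e)=f(t(e))$. A finite set of edges is then a chain if and only if it lies on a shallow function.

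The group $W_n^A$ is the subgroup that preserves the set of nodes $u_i+2j$. It has its own length and Bruhat order. They are given by the same rules, using only the edges that start in this set and with $G$ replaced by its translation subgroup~\cite[\S8.3]{BB}. We refer to this as the \emph{cylindrical} setting.

\section{The admissible diagrams}\label{sec:admissible}

\subsection{Admissible diagrams}

A chain of edges is \emph{clean} if its edges belong to distinct strands. For $c\in\Z$, it is a \emph{$c$-chain} if $u<c<v$ for each of its edges $(u,v)$. A $c$-chain is clean, since $t$ is positive on it. Its union with its image under $r_c$ is again a chain, and it remains a $c$-chain if further edges are added above it. The $0$-chains are exactly the sets of edges with $t>0$ that lie on an odd shallow function.

\begin{definition}\label{def:admissible}
An element $w\in W_n$, or the diagram $d_w$, is \emph{$\lambda$-admissible} if it has none of the following \emph{obstructions}:
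\begin{enumerate}[label=\rm(C\arabic*)]
\item a clean chain of $N+1$ edges (a \emph{middle} obstruction);
\item a $c$-chain of $a+1$ edges with $c$ even (a \emph{left} obstruction);
\item a $c$-chain of $b+1$ edges with $c$ odd (a \emph{right} obstruction).
\end{enumerate}
We regard the kind of an obstruction as part of its data.
\end{definition}

\begin{example}
Let $n\geq2$. In $s_1s_0s_1$, the second strand crosses the first, bounces, and crosses it again. The unfolded diagram has chains of three edges, but none of them is clean. This element is $(2,1,1)$-admissible.
\end{example}

An obstruction $\sigma$ of $w$ determines a set $C(\sigma)\subseteq W_n$. If $\sigma$ is a middle obstruction, $C(\sigma)$ consists of the elements obtained from $w$ by rematching the south endpoints of $\sigma$ with its north endpoints, and extending equivariantly. If $\sigma$ is a left or right obstruction, we rematch the endpoints of $\sigma\cup r_c\sigma$ in all ways that commute with $r_c$. In each case $C(\sigma)=wP$, where $P$ is conjugate to $W_J$ for some $J\in\J_\lambda$ of the same kind. Replacing $\sigma$ by a translate, or a middle obstruction by a mirror image, does not change $C(\sigma)$.

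Every matching can be reached from the order-reversing one by uncrossing, so $w$ is the greatest element of $C(\sigma)$. Conversely, every set $w_1W_Jw_2$ with $J\in\J_\lambda$ consists of all the matchings of this sort on some set of endpoints. It is therefore $C(\sigma)$ for an obstruction $\sigma$ of its greatest element.

\subsection{The admissible diagrams span}

Let $\varphi$ be a $G$-equivariant real function on the edges of $w$ such that $\varphi(u,v)\leq\varphi(u',v')$ whenever $u<u'$ and $v<v'$. Move each edge $e=(u,v)$ uniformly from $u$ to $\varphi(e)$ during the time interval $[0,\frac12]$, and then to $v$ during $[\frac12,1]$. No pair of edges changes its order twice. Cutting just before and just after time $\frac12$ gives a reduced product
\begin{equation}\label{eq:cut}
w=w_+w_*w_-.
\end{equation}
A pair $e\succ e'$ crosses in $w_-$, $w_*$ or $w_+$ according as $\varphi(e)-\varphi(e')$ is positive, zero or negative.

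Define $\psi\colon\mathbb R\to\Z$ by $\psi(2j)=2j$ and $\psi=2j+1$ on $(2j,2j+2)$. This function is weakly increasing and commutes with $G$. The next lemma is an analogue of a result of Tenner~\cite{Tenner} for permutations.

\begin{lemma}\label{lem:factor}
An element $w$ has an obstruction of a given kind if and only if it is a reduced product $w_1w_Jw_2$ with $J\in\J_\lambda$ of that kind.
\end{lemma}

\begin{proof}
Given such a product, the edges that cross in the factor $w_J$ provide an obstruction, whose coset is $w_1W_Jw_2$.

Conversely, let $\sigma$ be a middle obstruction, lying on the shallow function $f$. The speeds are distinct, so we may perturb $f$ near the points $-t(e)$ to arrange that $f(t(e))+f(-t(e))\notin2\Z$ for all $e\in\sigma$. Put
\[
\varphi=\tfrac12\bigl(\psi(\mu-f(t))+\psi(\mu+f(-t))\bigr).
\]
This function is equivariant. If $u<u'$ and $v<v'$, then both arguments of $\psi$ strictly increase from $(u,v)$ to $(u',v')$. Hence $\varphi$ weakly increases, and it can stay constant only at an integer value. It follows that $\varphi^{-1}(\frac12)$ is a chain. This chain is clean, because no nontrivial element of $G$ fixes $\frac12$. Since $\varphi(\sigma)\subseteq\frac12+\Z$, it contains an edge from each strand of $\sigma$. So the factor $w_*$ in~\eqref{eq:cut} reverses a block of at least $N+1$ consecutive nodes between the walls, and it has a reduced factor $w_J$ of the middle kind.

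For a left obstruction we may assume that $c=0$. Choose an odd shallow $f$ on which it lies, and put $\varphi=\psi(\mu-f(t))$. Now $w_*$ reverses the block $\varphi^{-1}(0)$, which is symmetric about the wall and has at least $2(a+1)$ edges. So $w_*$ has a reduced factor $w_J$ of the left kind. Right obstructions are symmetric.
\end{proof}

\begin{remark}\label{rem:Ernst}
Take $n\geq2$, $\lambda=(2,1,1)$ and $q_L=q_R=q$. Then (D1)--(D4) are the defining relations of $\TL(\C_n)$ in~\cite{ErnstI}, with $\delta=q+q^{-1}$. By Lemma~\ref{lem:factor}, the admissible elements are the fully commutative ones, and the $d_w$ are the monomials. The isomorphism of~\cite{ErnstII} carries these to the admissible decorated diagrams of~\cite{ErnstI}. Since $\Z[q^{\pm1}]$ is free over $\Z[\delta]$, the main theorem of~\cite{ErnstI} corresponds to this case of Theorem~\ref{thm:main}. We quote this translation between the two kinds of pictures and do not reprove it.
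\end{remark}

For each inadmissible $w$, fix a factorization as in Lemma~\ref{lem:factor} and put
\[
g_w=T_{w_1}E_JT_{w_2}\in I_\lambda\cap\Bigl(T_w+\sum_{y<w}RT_y\Bigr).
\]
Let $\G$ be the span of the $g_w$, and let $\A$ be the span of the $T_w$ with $w$ admissible. Triangularity gives the following.

\begin{proposition}\label{prop:span}
We have $\H_n=\G\oplus\A$. Modulo $\G$, each $T_y$ is a combination of the $T_w$ with $w\leq y$ admissible. \qed
\end{proposition}

\section{A basis for $\D_n^\lambda$}\label{sec:basis}

It remains to show that $I_\lambda\cap\A=0$. Embed $R$ in $\O=\CC[[h]]$ by sending $q,q_L,q_R$ to $\exp(h)$, $\exp(\sqrt2h)$, $\exp(\sqrt3h)$. It suffices to prove the assertion after extending scalars to $\O$, and we work over $\O$ until Theorem~\ref{thm:main}. Thus $\H_n/h\H_n=\CC W_n$. Write $\B(n,\lambda)$ for the statement that $I_\lambda\cap\A=0$, or equivalently that $I_\lambda=\G$. The proof is by induction on $n$ and has three parts.
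\begin{enumerate}
\item We prove $\B(n,\lambda)$ when $n$ is small compared with $\lambda$ (Proposition~\ref{prop:few}).
\item We reduce $\B(n,\lambda)$ to a statement about pairs of obstructions (Lemma~\ref{lem:criterion}).
\item We prove that statement for the pairs not covered by (1) (Propositions~\ref{prop:middle} and~\ref{prop:wall}).
\end{enumerate}

\subsection{Preparatory lemmas}

Say that $w$ is \emph{detected} if some $\O$-linear map $\phi\colon\H_n\to\O$ vanishes on $I_\lambda$ and, modulo $h$, is nonzero at $w$ and zero at every $y\not\geq w$.

\begin{lemma}\label{lem:detect}
The statement $\B(n,\lambda)$ holds if and only if every admissible element is detected.
\end{lemma}

\begin{proof}
If $\B(n,\lambda)$ holds, the coordinate functionals of $\H_n/I_\lambda\cong\A$ have the required property, by Proposition~\ref{prop:span}. Conversely, suppose that $0\neq h^j\xi\in I_\lambda\cap\A$ with $\xi\notin h\H_n$. Let $w$ be maximal in the support of $\xi$ modulo $h$. A map that detects $w$ is nonzero on $\xi$, which is impossible.
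\end{proof}

Let $F$ be a nonempty, translation invariant set of pairwise noncrossing edges of $w$, no two of which are related by a reflection. Suppose that $F$ meets $k$ strands, and that deleting these strands leaves $w'\in W_{n-k}$. Then
\begin{equation}\label{eq:split}
w=w_1\,(1,w')\,w_2,\qquad (1,w')\in W^A_k\times W_{n-k},
\end{equation}
where $w_1$ and $w_2$ renumber the nodes, preserving the order of the endpoints of $F$ and the order of the endpoints of the remaining strands. The map $(y_1,y_2)\mapsto w_1(y_1,y_2)w_2$ turns an uncrossing in either factor into an uncrossing in $W_n$.

\begin{lemma}\label{lem:induce}
In this situation, suppose that $\lambda'=(N-\min(k,2),a-1,b-1)$ has nonnegative entries, that $w'$ is $\lambda'$-admissible, and that $\B(n-k,\lambda')$ holds. Then $w$ is detected.
\end{lemma}

\begin{proof}
Let $\H^A_k$ act on $\O[Y^{\pm1}]$ by $T_i\mapsto-q^{-1}$ and $Y_i\mapsto q^{2(i-k)}Y$. The induced module
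\[
M=\H_n\otimes_{\H^A_k\otimes\H_{n-k}}\bigl(\O[Y^{\pm1}]\otimes\H_{n-k}/I_{\lambda'}\bigr)
\]
is free over $\O$. We claim that $E_JM=0$ for $J\in\J_\lambda$. Since $E_J$ is a unit times an idempotent and $\bigcap_jh^jM=0$, it suffices to show that $M/hM$ has no nonzero $W_J$-fixed vector.

The module $M/hM$ is induced from $W^A_k\times W_{n-k}$. It is a direct sum indexed by the $k$-subsets $S$ of $\{1,\dots,n\}$ with a sign attached to each member. The component at $S$ of a $W_J$-fixed vector is fixed by the stabilizer of $S$ in $W_J$. Suppose that this component is nonzero. A reflection that stabilizes $S$ and exchanges two of its members acts on the component by $-1$, so $W_J$ contains no such reflection.

If $J$ is of the middle kind, it follows that $S$ contains at most one index of each sign among the $N+1$ indices permuted by $W_J$. So it contains at most $\min(k,2)$ of them. If $J$ is of the left or right kind, $S$ contains at most one of the $a+1$ or $b+1$ indices on which $W_J$ acts. In every case, the subgroup of $W_J$ supported on the indices outside $S$ contains a conjugate of some $W_{J'}\subseteq W_{n-k}$ with $J'\in\J_{\lambda'}$. This group has no nonzero fixed vector on the component, since $E_{J'}$ kills $\H_{n-k}/I_{\lambda'}$. The claim follows.

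Let $\phi'$ be the reduction modulo $h$ of a map that detects $w'$. Let $\chi(y_1)$ be the coefficient of $Y^0$ in $y_1\cdot1$, for $y_1\in W_k^A$. Then $\chi(y_1)$ is $\pm1$ on the nonextended affine symmetric group and is zero elsewhere. The function that sends $w_1(y_1,y_2)w_2$ to $\chi(y_1)\phi'(y_2)$, and all other elements of $W_n$ to zero, is a matrix coefficient of $M/hM$. It lifts to a matrix coefficient of $M$, which vanishes on $I_\lambda$. It is nonzero at $w$. Wherever it is nonzero we have $y_1\geq1$ and $y_2\geq w'$, and hence $w_1(y_1,y_2)w_2\geq w$.
\end{proof}

The cylindrical version of our theorem can be extracted from the theory of cells in affine type $A$~\cite{Shi}, but it is quicker to prove it directly.

\begin{lemma}\label{lem:cylinder}
Let $N<n$, and let $I^A_N$ be the ideal of $\H_n^A$ generated by $E_{\{s_1,\dots,s_N\}}$. The standard basis elements indexed by the $w\in W_n^A$ having no chain of $N+1$ edges form a basis of $\H_n^A/I_N^A$.
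\end{lemma}

\begin{proof}
If $w$ has such a chain, lying on $f$, apply~\eqref{eq:cut} with $\varphi=\psi(\mu-f(t))$. This gives a reduced factor $w_J$ for $N$ cyclically consecutive generators, and $E_J$ is conjugate to $E_{\{s_1,\dots,s_N\}}$. So Proposition~\ref{prop:span} and Lemma~\ref{lem:detect} hold in the cylindrical setting.

We now induct on $N$, with the convention that $I_N^A=0$ if $N\geq n$. The case $N=0$ is trivial. If $w$ has no chain of $N+1$ edges, let $F$ be its set of maximal edges. Deleting $F$ leaves an element with no chain of $N$ edges. The proof of Lemma~\ref{lem:induce} now applies to the module induced from $\O[Y^{\pm1}]\otimes\H^A_{n-k}/I^A_{N-1}$. The subsets $S$ carry no signs here, so $S$ contains at most one of the $N+1$ indices.
\end{proof}

\begin{proposition}\label{prop:few}
Assume $\B(n',\lambda')$ for all $n'<n$ and all $\lambda'$. If $N\geq2$, $a,b\geq1$ and $n<N+\min(N,a,b)$, then $\B(n,\lambda)$ holds.
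\end{proposition}

\begin{proof}
Let $w$ be admissible. We show that it is detected. From each strand that contains a maximal edge, choose one translation orbit of maximal edges. Let $F$ be the union of these orbits, and let $w'$ be the result of deleting their strands. Mirror images of minimal edges are maximal. So each edge of $w'$ lies strictly below a maximal edge of $w$ and strictly above a minimal one. In particular, each nonempty $c$-chain of $w'$ extends to a longer one in $w$. If $w'$ has no clean chain of $N-1$ edges, it is therefore $(N-2,a-1,b-1)$-admissible, and Lemma~\ref{lem:induce} applies.

Otherwise, let $\tau$ be such a chain. Extend it to a chain $e\tau e'$, with $e$ maximal and $e'$ minimal. (We write chains as words, from the top down.) Since $w$ is admissible, $e$ and $e'$ belong to the same strand. Let $w''$ be obtained from $w$ by deleting just this strand. By Lemma~\ref{lem:induce} with $k=1$, it suffices to show that $w''$ is $(N-1,a-1,b-1)$-admissible.

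Suppose that $w''$ has an obstruction $\tau'$ for this triple. Then $\tau'$ has $N$, $a$ or $b$ edges, which is the largest size allowed in $w$ for a chain of its kind. We have $|\tau|+|\tau'|>n-1$, so $\tau$ and $\tau'$ share a strand. Consider the fastest shared strand. After moving $e\tau e'$ by an element of $G$, and reflecting $\tau'$ if it is a middle obstruction, we may assume that both chains contain the same edge $z$ of this strand, with $t(z)>0$. Write $\tau=A_1zA_2$ and $\tau'=B_1zB_2$. The strands in $A_1$ and $B_1$ are faster than that of $z$, so they are not shared. Hence
\[
eA_1zB_2\qquad\text{and}\qquad B_1zA_2e'
\]
are clean chains of $w$. If $\tau'$ is a $c$-chain, then so is the first of them. Their sizes add up to $|\tau'|+N+1$. So either the first has more than $|\tau'|$ edges or the second has more than $N$. This contradicts the admissibility of $w$.
\end{proof}

\subsection{More preparatory lemmas}

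Write $I=I_\lambda$ and $\overline I=I/hI$. This is a $\CC W_n$-bimodule, with a natural map $\pi\colon\overline I\to\CC W_n$ that is not yet known to be injective. Multiplication in $I$ gives
\begin{equation}\label{eq:swap}
\pi(\xi)\,\eta=\xi\,\pi(\eta)\qquad(\xi,\eta\in\overline I).
\end{equation}

For a coset $C=w_1W_Jw_2$ with $J\in\J_\lambda$, let $[C]\in\overline I$ be the class of $T_{w_1}E_JT_{w_2}$. Then $\pi[C]$ is the sum of the elements of $C$, and $[C]$ is fixed under left multiplication by the group $CC^{-1}$. These two properties determine $[C]$. Indeed, the difference of two elements having them lies in $\ker\pi$. By~\eqref{eq:swap} it is killed by the sum of the elements of $CC^{-1}$, and being fixed by this group, it is zero. Thus $[C]$ depends only on $C$, and $y[C]y'=[yCy']$. These classes span $\overline I$.

Let $\overline I_{<w}$ be the span of the classes $[C]$ with $C\subseteq\{y:y<w\}$. We call two obstructions $\sigma,\sigma'$ of $w$ \emph{linked} if
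\[
[C(\sigma)]-[C(\sigma')]\in\overline I_{<w}.
\]
This is an equivalence relation. Obstructions that are linked for a triple obtained from $\lambda$ by replacing some entries with $\infty$ are also linked for $\lambda$.

\begin{lemma}\label{lem:criterion}
The statement $\B(n,\lambda)$ holds if and only if, for every $w$, any two obstructions of $w$ are linked. The same is true in the cylindrical setting.
\end{lemma}

\begin{proof}
If $I=\G$, then $\pi$ is injective and the classes of the $g_y$ form a basis of $\overline I$. The element $\pi([C(\sigma)]-[C(\sigma')])$ is supported on $\{y:y<w\}$. By triangularity, it involves only the $g_y$ with $y<w$.

Conversely, the class of $g_w$ is $[C(\sigma)]$ for some obstruction $\sigma$ of $w$. If any two obstructions are linked, induction on the Bruhat order shows that these classes span $\overline I$. Thus $I=\G+hI$. Since $I=\G\oplus(I\cap\A)$, we get $I\cap\A=h(I\cap\A)$, and so $I\cap\A=0$.
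\end{proof}

\begin{lemma}\label{lem:product}
Let $\sigma,\sigma'$ be obstructions of $w$, with $C(\sigma)=wP$ and $C(\sigma')=wP'$. They are linked in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item they have no strand in common;
\item $P\subseteq P'$;
\item $C(\sigma)$ equals $wW_J$ or $W_Jw$ for some $J\in\J_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By left-right symmetry, we may assume in (c) that $P=W_J$. In all cases, every element of $wP'P$ is at most $w$. In (a) this is because the two sets of strands can be uncrossed separately, in (b) it is clear, and in (c) it follows from~\eqref{eq:lift}. Applying~\eqref{eq:swap} to $[wP']$ and $[P]$ gives
\[
\sum_{y\in P'}[wyP]=\sum_{y\in P}[wP'y].
\]
On each side, the coset indexed by $y$ contains $w$ exactly when $y\in P\cap P'$. Hence $|P\cap P'|\,([wP]-[wP'])\in\overline I_{<w}$.
\end{proof}

We will use the following \emph{transfer principle}. Let $\H'$ be one of $\H_n$, $\H_{n-1}$ and $\H_n^A$, with its group $W'$ and its ideal $I'\subseteq I$. The map $I'/hI'\to\overline I$ sends $[C]$ to $[C]$, by the characterization of these classes. Suppose that $w=w_1w'w_2$ with $w'\in W'$, and that $w_1yw_2<w$ whenever $y<w'$ in $W'$. Then linked obstructions of $w'$ give linked obstructions of $w$, with the cosets multiplied by $w_1$ and $w_2$.

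Call two middle obstructions \emph{coherent} if any two edges of their union that lie in the same strand are translates of each other.

\begin{lemma}\label{lem:transfer}
Assume $\B(n-1,\lambda)$. Two obstructions of $w$ are linked if some strand occurs in neither of them. Coherent middle obstructions are also linked.
\end{lemma}

\begin{proof}
In the first case, delete that strand and use~\eqref{eq:split} with $k=1$. The two obstructions are linked in $w'$ by Lemma~\ref{lem:criterion}, and the transfer principle applies.

In the second case, choose one translation orbit of edges from each strand, so as to include all edges of both obstructions. Renumbering the endpoints of the chosen edges in order gives $w=w_1w'w_2$ with $w'\in W_n^A$. This renumbering turns uncrossings into uncrossings. The two obstructions are linked in $w'$ by Lemmas~\ref{lem:cylinder} and~\ref{lem:criterion}, and we transfer again.
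\end{proof}

\subsection{Linking the obstructions}

Throughout this subsection, we assume that $N\geq2$, that $a,b\geq1$, and that $\B(n',\lambda')$ holds for all $n'<n$ and all $\lambda'$. Proposition~\ref{prop:few} gives $\B(n,(\infty,a,b))$. So any two obstructions that are not of the middle kind are linked.

\begin{proposition}\label{prop:middle}
Any two middle obstructions $\sigma,\sigma'$ of $w$ are linked.
\end{proposition}

\begin{proof}
If $n<2N$, apply Proposition~\ref{prop:few} to $(N,\infty,\infty)$. So let $n\geq2N$. By Lemma~\ref{lem:transfer}, we may assume that every strand occurs in $\sigma$ or $\sigma'$. They then share $2N+2-n\leq2$ strands. If they share at most one, they are coherent after possibly reflecting $\sigma'$.

Suppose that they share two. Moving them by $G$, we may assume that both contain the same edge $z$ of the slower shared strand, with $t(z)>0$. If they are not coherent, the faster shared strand appears above $z$ in one chain and below $z$ in the other. Say
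\[
\sigma=A_0xA_1zA_2,\qquad \sigma'=B_0zB_1x'B_2,
\]
where $x$ and $x'$ lie in the same strand. The chain $B_0zA_2$ is clean. If it has at least $N+1$ edges, it contains an obstruction that is coherent with both $\sigma$ and $\sigma'$, and we are done.

Otherwise, the chain $A_0xA_1zB_1x'B_2$ has at least $N+2$ edges. Deleting $x'$ gives a clean chain whose obstructions are coherent with $\sigma$. Deleting $x$ instead gives one whose obstructions are coherent with $\sigma'$. These two chains involve the same strands, so we may choose an obstruction in each on the same $N+1$ strands. Since $N+1<n$, the two chosen obstructions are linked by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proposition}\label{prop:wall}
Every middle obstruction of $w$ is linked to every left or right obstruction of $w$.
\end{proposition}

\begin{proof}
By symmetry we consider only left obstructions, and we take them to be $0$-chains. If $a\geq N$, a left obstruction contains a middle one, and we apply Lemma~\ref{lem:product}(b) and Proposition~\ref{prop:middle}. If $a<N$ and $n<N+a$, we apply Proposition~\ref{prop:few} to $(N,a,\infty)$. So assume that $a<N$ and $n\geq N+a$.

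Let $w$ be a counterexample of least length. Obstructions of the same kind are linked, so no middle obstruction $\sigma$ of $w$ is linked to any left obstruction $\beta$. We call $(\sigma,\beta)$ a \emph{pair}. Viewing a descent as an orbit of crossings, say that $\sigma$ (respectively, $\beta$) \emph{uses} it if one of these crossings is between two edges of $\sigma$ (respectively, of $\beta\cup r_0\beta$). The following hold for every pair.
\begin{enumerate}[label=\rm(\roman*)]
\item Each strand occurs in $\sigma$ or $\beta$, and they share one or two strands.
\item Each left or right descent of $w$ is used by $\sigma$ or $\beta$.
\item Neither $C(\sigma)$ nor $C(\beta)$ is of the form $wW_J$ or $W_Jw$ with $J\in\J_\lambda$.
\item There is no clean chain of $N+2$ edges, and no $0$-chain of $a+2$ edges.
\end{enumerate}
Lemmas~\ref{lem:transfer} and~\ref{lem:product} give (i) and (iii), since the number of shared strands is $N+a+2-n$. If a right descent $s$ were used by neither obstruction, both would persist in $ws$ and be linked there. By~\eqref{eq:lift}, multiplication by $s$ would transfer this to $w$. Left descents are similar, and this proves (ii).

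For (iv), a clean chain of $N+2$ edges would contain a middle obstruction that misses any given strand. Some strand is missing from $\beta$, so this contradicts (i). Next, write $w=w_1w_Jw_2$ (reduced) with $J$ of the middle kind. By (iii), $w_2$ has a right descent, and the obstruction given by the factor $w_J$ does not use it. A $0$-chain of $a+2$ edges would contain a left obstruction that misses a strand involved in this descent, contrary to (ii).

\smallskip
\emph{Step 1.} Call a pair \emph{forked} if $\sigma=XY$ and $\beta=XZ$, where $X$ is nonempty and $Y,Z$ have no strand in common. We turn any pair into a forked one.

Suppose that we can interchange a segment $A$ of $\sigma$ with a segment $B$ of $\beta$, both made of unshared strands, and obtain a clean chain and a $0$-chain. (Parts of the chains may be moved by $G$.) Then $|A|=|B|$ by (iv). The strands of $A$ occur neither in the new middle obstruction nor in $\beta$, so $A$ and $B$ are empty by (i).

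Let $x$ be the edge of $\beta$ in the fastest shared strand, and move $\sigma$ by $G$ so that it contains $x$. The segments above $x$ can be interchanged, so both chains begin with $x$. If only one strand is shared, the pair is forked. Otherwise, write $\beta=xBzZ$, with $z$ in the other shared strand. Then $\sigma$ contains $\gamma z$ for some $\gamma\in G$.

If $\gamma$ is a translation, write $\sigma=xA(\gamma z)Y$. Then $xBz(\gamma^{-1}Y)$ is a clean chain and $\gamma^{-1}(xA)\,zZ$ is a $0$-chain. So $A$ and $B$ are empty, and $xz(\gamma^{-1}Y)$ forms a forked pair with $\beta$.

If $\gamma$ is a reflection, write $\sigma=xY\gamma(Az)$, where $\gamma$ reverses the order of a chain. Then $xY\gamma(Bz)$ is a clean chain and $AzZ$ is a $0$-chain. So $|B|\leq|A|\leq|B|+1$ by (iv). If $|A|=|B|$, then both are empty by (i), and $xz(\gamma Y)$ forms a forked pair with $\beta$. If $|A|=|B|+1$, then $\gamma\sigma=Az\,\gamma(xY)$ and $AzZ$ form a forked pair.

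\smallskip
\emph{Step 2.} For a forked pair, the edges of $X\cup Y\cup Z$ and their images under $r_0$ comprise exactly two edges from each strand. Renumber their endpoints in order as $\pm u_i$ and $\pm v_i$. This gives $w=w_1w'w_2$, where $w'$ lies in the finite group $\langle s_0,\dots,s_{n-1}\rangle$ and $\ell(w')\leq\ell(w)$. The pair comes from a pair of obstructions of $w'$, and the renumbering turns uncrossings in this finite group into uncrossings in $W_n$. By the transfer principle, $w'$ is also a counterexample of least length.

We may therefore assume that $w\in\langle s_0,\dots,s_{n-1}\rangle$. Every chain is then a translate of one made from the $2n$ edges with endpoints in $(-1,1)$, and we consider only these edges.

\smallskip
\emph{Step 3.} We find a forked pair for which $Y$ lies on one side of an odd shallow function through $\beta$. Start with any pair, where $\sigma$ lies on the shallow function $f$ and $\beta$ lies on the odd shallow function $f_0$. For $t\geq0$, arrange the three numbers $f(t)$, $-f(-t)$ and $f_0(t)$ in increasing order as $k_1(t)\leq k_2(t)\leq k_3(t)$. The $k_i$ are shallow, with $k_2(0)=0$ and $k_1(0)=-k_3(0)$. Replace $f_0$ by the odd extension of $k_2$. Replace $f$ by the function that equals $k_3(t)$ for $t\geq0$ and $-k_1(-t)$ for $t\leq0$. Then $f\geq f_0$ everywhere.

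Each strand still has an edge on $f$ or on $f_0$. A shared strand has an edge on both, because two of the three numbers coincide at its speed. So we obtain a clean chain on $f$ and a $0$-chain on $f_0$, with at least $N+a+2$ edges in total. By (iv), they form a pair.

Now apply Step 1 to this pair. Reflecting $\sigma$ replaces $f(t)$ by $-f(-t)$ and changes the side of $f_0$ on which it lies. Since $\gamma$ is now $1$ or $r_0$, in every case but the last $\beta$ is unchanged, and the unshared edges of $\sigma$ are all kept or all reflected. In the last case, $Az$ lies on the function $-f(-t)$, which meets $f_0$ at $z$. We redefine $f_0(t)=-f(-t)$ for $t\geq t(z)$ and extend it to an odd function. The new left obstruction $AzZ$ lies on the new $f_0$, and $f$ is still on one side of it.

In all cases, we get a forked pair $(XY,XZ)$ and an odd shallow function $f_0$ through $\beta=XZ$ such that $\mu-f_0(t)$ has weakly constant sign on $Y$. It does not vanish on $Y$, by (iv).

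\smallskip
\emph{Step 4.} Apply~\eqref{eq:cut} with $\varphi=\psi(\mu-f_0(t))$. On our $2n$ edges, $\varphi$ is the sign of $\mu-f_0(t)$, and $\varphi^{-1}(0)=\beta\cup r_0\beta$. If $w_-=1$, then $C(\beta)=wW_J$ with $J$ of the left kind. If $w_+=1$, then $C(\beta)=W_Jw$. So $w_-\neq1$ and $w_+\neq1$ by (iii).

Suppose that $\varphi=1$ on $Y$, and take a right descent of $w_-$. Its crossings $e\succ e'$ satisfy $\varphi(e)>\varphi(e')$. It is not used by $\beta$, since $\varphi$ vanishes on $\beta\cup r_0\beta$. It is not used by $\sigma$, since $\varphi$ weakly increases down the chain $XY$. This contradicts (ii). If $\varphi=-1$ on $Y$, a left descent of $w_+$ gives the same contradiction.
\end{proof}

\subsection{The admissible diagrams form a basis}

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $\lambda=(N,a,b)\in\{0,1,2,\dots,\infty\}^3$. Let $K$ be any commutative ring, and let $q,q_L,q_R$ be any units of $K$. Then the $\lambda$-admissible diagrams $d_w$ form a $K$-basis for $K\otimes_R\D_n^\lambda$. So do the elements $T_w$ with $w$ $\lambda$-admissible.
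\end{theorem}

\begin{proof}
We prove $\B(n,\lambda)$ for all $\lambda$ by induction on $n$, the case $n=0$ being trivial. If $N=0$, there are no admissible elements and nothing to prove.

If $a=0$, admissible elements do not involve $s_0$. The endomorphism of $\H_n$ that sends $T_0$ to $-q_L^{-1}$ and fixes the other generators then fixes $\A$ pointwise. It maps $I_\lambda$ into $I_{(N,\infty,b)}$, so $\B(n,(N,\infty,b))$ implies $\B(n,\lambda)$. The same applies to $b$. We may thus assume that $N,a,b\geq1$. We may also assume that $n\geq2$, since otherwise $I_\lambda=0$.

If $N=1$, the admissible elements are $1$, $s_0$, $s_n$ and $s_0s_n$. Setting $T_i=-q^{-1}$ for $0<i<n$ defines a homomorphism onto the rank four algebra generated by $T_0$ and $T_n$. It kills $I_\lambda$ and is injective on $\A$. If $N\geq2$, then any two obstructions are linked, by Propositions~\ref{prop:middle} and~\ref{prop:wall} and the observation preceding them. So $\B(n,\lambda)$ follows from Lemma~\ref{lem:criterion}.

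It follows that $I_\lambda\cap\A=0$ over $R$. By Proposition~\ref{prop:span}, the admissible $T_w$ form an $R$-basis of $\D_n^\lambda$, and the admissible $d_w$ are unitriangularly related to them. Both bases remain bases after a change of ring.
\end{proof}

\begin{corollary}
There is an $R$-basis of $\H_n$, consisting of elements $c_w\in T_w+\sum_{y<w}RT_y$, such that for every $\lambda$ the ideal $I_\lambda$ is spanned by the $c_w$ with $w$ not $\lambda$-admissible.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to arrange that $c_w\in I_\lambda$ whenever $w$ is not $\lambda$-admissible. Suppose that this has been done for all $y<w$. For each kind $j$ of obstruction that $w$ can have, take a longest chain of that kind. Let $I^j$ be the ideal generated by the corresponding symmetrizer. It contains an element $g^j=T_w+\sum_{y<w}\alpha^j_yc_y$, and we need $c_w\in\bigcap_jI^j$.

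Each sum $I^i+I^j$ is of the form $I_\lambda$ and contains $g^i-g^j$. So the theorem gives $\alpha^i_y=\alpha^j_y$ whenever $c_y$ lies in neither $I^i$ nor $I^j$. Put $\alpha_y=\alpha_y^j$ for any $j$ with $c_y\notin I^j$, and put $\alpha_y=0$ if there is no such $j$. Then $c_w=T_w+\sum_{y<w}\alpha_yc_y$ is congruent to $g^j$ modulo $I^j$ for every $j$.
\end{proof}

\begin{corollary}
For $n\geq3$, consider the quotient of the Hecke algebra of type $\widetilde B_n$ by the symmetrizers of type $B_{b+1}$ and those of type $A_N$ that do not involve both end nodes of the fork. It has a basis of the $T_w$ with $w$ an $(N,\infty,b)$-admissible element having an even number of bounces off the left wall.

For $n\geq4$, consider the quotient of the Hecke algebra of type $\widetilde D_n$ by the symmetrizers of type $A_N$ that involve at most one end node of each fork. It has a basis of the $T_w$ with $w$ an $(N,\infty,\infty)$-admissible element having an even number of bounces off each wall.
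\end{corollary}

\begin{proof}
Set $q_L=1$. Then $\H_n$ is graded by the parity of the number of factors $T_0$. Its even part is the Hecke algebra of type $\widetilde B_n$, with generators $T_0T_1T_0,T_1,\dots,T_n$. The ideal $I_{(N,\infty,b)}$ is homogeneous, and its even part is generated by the $E_J$ and the $T_0E_JT_0$. Now take even parts in Theorem~\ref{thm:main}. For type $\widetilde D_n$, do the same at both walls.
\end{proof}

For $N=2$ and $b=1$, with equal parameters, these two quotients are the algebras studied in~\cite{BFS}.

\section{Closing remarks}\label{sec:closing}

Theorem~\ref{thm:main} covers every ideal of $\H_n$ that is generated by symmetrizers of irreducible finite parabolic subgroups. Two examples show that neither the irreducibility nor the choice of Coxeter graph can simply be dropped.

First, take $J=\{s_1,s_3\}$ and $J'=\{s_1,s_2\}$ in $S_4\subseteq W_n$, with $n\geq4$. Second, take $J$ of type $A_2$ and $J'$ of type $I_2(5)$ in the Coxeter group of type $H_3$. In both cases, every irreducible complex representation of the finite group that has a nonzero $W_{J'}$-fixed vector also has a nonzero $W_J$-fixed vector. For $S_4$ this follows from Young's rule. For $H_3$ it holds because a function on the vertices of the icosahedron that sums to zero on every face must vanish.

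By Tits' deformation theorem, a nonzero scalar multiple of $E_{J'}$ therefore lies in the ideal generated by $E_J$. But $E_{J'}$ itself does not. Indeed, sending all generators $T_i$ and all parameters to $1$ maps this ideal into $|W_J|\Z$ and maps $E_{J'}$ to $|W_{J'}|$, while $4\nmid6$ and $6\nmid10$. So in both examples the quotient has torsion and has no basis.

When the parameters are $1$, the sums over the cosets $C(\sigma)$ of middle obstructions are, up to signs, minors of an infinite $G$-invariant matrix. Theorem~\ref{thm:main} is thus analogous to the fact that the minors of a generic matrix form a Gr\"obner basis~\cite{Sturmfels}.

Our diagrams have vertices, and $d_w$ depends in general on a choice of reduced expression. For $\lambda=(2,1,1)$ there is no such dependence, and the decorated diagrams of~\cite{ErnstI} have no vertices at all. We have not constructed an equally canonical planar model for larger $\lambda$. It would be interesting to find one, starting with $N=3$.

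\end{document}
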